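# Coherent recoupling of restricted diffusion beyond the spin-echo precision limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selective dynamical recoupling (SDR), like other spin-echo methods, reads a restriction length from an attenuation. In the standard Gaussian model this leaves a relative error per measurement of at least 0.62, however long the sequence or strong the gradient. We show that the limit disappears when the SDR cycle is repeated with its Hahn pulse slightly over-rotated. The pore size then sets a nutation frequency, which is exactly independent of where the pore lies in the sample. We give the signal in closed form, with an explicit error bound and no Gaussian approximation. At any fixed gradient its sensitivity grows without limit with the duration $T$. With the gradient optimized, the error in the standard model falls as $\sqrt{\tau_c/T}$, where $\tau_c$ is the correlation time. We prove that no rf or gradient waveform improves on this by more than a constant factor.

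***Introduction.—*** Spins diffusing in a field gradient report on compartments far smaller than a magnetic resonance voxel. Álvarez, Shemesh and Frydman showed how to extract the restriction length $l_c$ with SDR, a CPMG train followed by a Hahn echo, at fixed duration and number of pulses [1]. Their contrast contains a term proportional to $l_c^6$, and it led to oscillating-gradient variants and size-selective filters [2,3].

The limits of such methods have since been established. Nilsson *et al.* found the smallest diameter that a gradient waveform can resolve [4]. Zwick *et al.* showed that the relative error per measurement of any modulated-gradient echo with Gaussian phases is at least $\varepsilon_0\approx0.62$, and that an optimized Hahn echo attains this value [5,6]. To our knowledge this remains the benchmark. Its derivation assumes that the size enters through a decay exponent. Noncommuting controls have been studied for steady-state diffusion imaging [7] and for separating noise parameters [8], but we know of no work that uses them to surpass $\varepsilon_0$.

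This Letter encodes $l_c$ in a frequency instead. It draws on three known ideas: small rotations add up along a pulse train [9], motion reduces a Rabi frequency by a Debye–Waller factor [10], and motional averaging refers a spin's phase to the center of its pore [11]. Combined within an SDR cycle, they surpass $\varepsilon_0$ by an arbitrarily large factor, in the very model for which it was derived.

We begin with precision bounds that hold for all control fields. We then solve the over-rotated SDR train and compare its precision with the old and new bounds. All proofs are in the supplementary material.

***Modeling diffusion under arbitrary control.—*** Consider independent spins with a known diffusion coefficient $D_0$, uniformly polarized and in positional equilibrium. Let $\xi(t)$ be the displacement along the gradient, measured from the pore's centroid. Each unit Bloch vector obeys

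$$\dot{\mathbf m}=[\gamma G(t)\,\xi(t)\,\mathbf e_3+\boldsymbol\Omega(t)]\times\mathbf m .\tag{1}$$

Here $\boldsymbol\Omega$ contains the rf field and all offsets, including the one due to the pore's position. Instantaneous pulses are allowed. Relaxation is neglected, as it is in the definition of $\varepsilon_0$.

A pore is either a bounded connected Lipschitz domain with reflecting walls, or a harmonic well. We call the latter the *Lorentzian model*, since the Gaussian phases and single Lorentzian spectrum of Refs. [1,6] are exact for it. Set

$$\sigma^2=\langle\xi^2\rangle,\qquad \tau_c=\sigma^2/D_0,\qquad l_c^2=2D_0\tau_c .$$

Let $\tau_1$ be the longest diffusive relaxation time, which equals $\tau_c$ in the Lorentzian model. Changing $l_c$ dilates the pore about its centroid.

If $M$ is the measured component of $\langle\mathbf m(T)\rangle$, the sensitivity and Fisher information are

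$$\mathcal S=\left|\frac{\partial M}{\partial\ln l_c}\right|,\qquad \mathcal F=\frac{\mathcal S^2}{1-M^2}.\tag{2}$$

The relative error per spin-1/2 measurement is $\varepsilon=\mathcal F^{-1/2}\le1/\mathcal S$. When detector noise dominates, the error per scan is $1/(\mathcal S\times\mathrm{SNR})$.

An echo with Gaussian phases has $M=e^{-\beta}$ with $0\le\partial\beta/\partial\ln l_c\le4\beta$ [6]. Hence

$$\mathcal S\le4/e\approx1.47,\qquad \mathcal F\le\varepsilon_0^{-2}\approx2.59\qquad\text{(echoes)}.\tag{3}$$

This covers the original SDR sequence, despite its $l_c^6$ term.

For general controls the relevant resource is

$$B=\gamma^2K\int_0^TG^2dt,\qquad K=\int_0^\infty\langle\xi(0)\xi(t)\rangle\,dt .\tag{4}$$

For constant $G$ in the Lorentzian model, $B=\gamma^2G^2D_0\tau_c^2T$. For every pore, waveform and readout direction we prove

$$\mathcal S\le4B,\qquad \sqrt{\mathcal F}\le\sqrt{2B}+\min\{1,\sqrt{2B}\}.\tag{5}$$

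In the Lorentzian model one also has, whatever the gradient strength,

$$\mathcal F\le2+2T/\tau_c .\tag{6}$$

Since the readout direction is arbitrary, these also bound the quantum Fisher information.

A long Hahn echo, for which $M\simeq e^{-B}$, saturates Eq. (5) as $B\to0$. No rf scheme can therefore lift the fourth-power resolution limit of Ref. [4]. At large $B$, however, there is an unbounded gap between Eqs. (3) and (5).

***Restricted diffusion: Effects on the SDR nutations.—*** Keep $G$ constant, start with the magnetization along $\mathbf e_3$, and apply

$$\Big[\big(\tfrac x2-\pi-\tfrac x2\big)^{N-1}\big(\tfrac y2-(\pi+\alpha)-\tfrac y2\big)\Big]^n .\tag{7}$$

All pulses are about $\mathbf e_1$, and $N$ is even. The CPMG portion lasts $w=(N-1)x$, so $T=n(w+y)$. The signal $M$ is the final $\mathbf e_3$ component. For $\alpha=0$ the bracket is the SDR cycle of Ref. [1], and $x$ and $y$ can still be traded at fixed duration and pulse count.

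Write $R_j$ for a rotation about $\mathbf e_j$. Since $R_1(\pi)R_3(\phi)R_1(\pi)=R_3(-\phi)$, one cycle acts as

$$R_3(\phi_2)\,R_1(\alpha)\,R_3(-\phi_1)\,R_3(\psi).\tag{8}$$

Here $\phi_1,\phi_2$ are the phases gained in the two halves of the Hahn portion, and $\psi$ is the residual CPMG phase.

A static offset cancels in $\psi$ and adds the same constant to $\phi_1$ and $\phi_2$. It thus conjugates the entire train by a rotation about $\mathbf e_3$, which leaves $M$ unchanged. *The signal is exactly independent of the pore's position and of chemical shifts.* We may therefore compute all phases from $\gamma G\xi$ alone.

Assume from now on a centrosymmetric pore, such as a slab, cylinder, sphere or harmonic well. Define

$$c_1=\langle\cos\phi_1\rangle,\qquad c_2=\langle\cos(\phi_1+\phi_2)\rangle,\qquad c_H=\langle\cos(\phi_1-\phi_2)\rangle .$$

These are the free decay of a single pore at $y/2$ and at $y$, and its Hahn echo at $y$. Put

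$$a=c_H\cos^2\tfrac\alpha2-c_2\sin^2\tfrac\alpha2,\qquad d=\tfrac12(\cos\alpha-a),$$

$$\nu^2=c_1^2\sin^2\alpha-d^2,\qquad \Lambda e^{i\vartheta}=\cos\alpha-d+i\nu .\tag{9}$$

In the oscillating regime $\nu^2>0$, the signal is given by

$$M_n=\Lambda^n\Big[\cos n\vartheta+\frac d\nu\sin n\vartheta\Big]\tag{10}$$

up to an error

$$|M-M_n|\le\Delta\equiv\frac1{\sqrt{e^{2w/\tau_1}-1}}+|\gamma G|\,x\sqrt{\frac{nwD_0}{6}} .\tag{11}$$

This holds for all gradient strengths. The first term accounts for memory between cycles and does not grow with $n$. The second vanishes as $x\to0$, and is absent if the gradient is gated off during the CPMG portions.

For small $\alpha$ and weak damping, $\vartheta\simeq c_1\alpha$. Each over-rotation acts about an axis whose azimuth depends on the spin's position. Diffusion resamples that position between cycles, so the rotations add up to their average over the pore. The resulting angle grows as $n\alpha$, whereas its variance grows only as $n\alpha^2$. Many size-dependent oscillations can thus occur before the signal decays.

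***SDR precision for restriction lengths.—*** Consider first any centrosymmetric pore and any fixed ceiling $G>0$ on the gradient. Choose $w\simeq6\tau_1$, $\alpha^2\simeq2y/3\tau_c$, $n\simeq12/(\gamma^2G^2D_0y^3)$ and sufficiently small $x$. For all sufficiently large $T$, the train can be tuned so that at a prescribed size

$$\mathcal S\ge0.35\left(\frac{3\gamma^2G^2D_0\tau_c^3\,T}{\tau_1}\right)^{1/6}.\tag{12}$$

In the Lorentzian model this reads $\mathcal S\ge0.42\,B^{1/6}$. Both limits in Eq. (3) are exceeded by an arbitrarily large factor.

Now let $G$ be optimized as well, as in Ref. [6]. In the Lorentzian model the train then reaches $\mathcal S\ge0.271\sqrt{T/\tau_c}$. Together with Eq. (6), this determines the smallest error over all rf and gradient waveforms up to a constant. For sufficiently large $T/\tau_c$,

$$\boxed{\,0.7\sqrt{\tau_c/T}\;\le\;\varepsilon_{\min}\;\le\;3.7\sqrt{\tau_c/T}\,}\tag{13}$$

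The upper value is reached without knowing the pore positions.

The gain already appears in a train of 100 cycles. In the Lorentzian model take $\alpha=0.13$, $\gamma^2G^2D_0y^3=0.08$ and $w=275y$, with the gradient gated. Evaluating Eqs. (10), (11) and (S.9) gives:

| $\tau_c/y$ | $c_1$ | $c_2$ | $c_H$ | $M_n$ | $\Delta$ |
|---|---|---|---|---|---|
| 45 | 0.63869 | 0.1675 | 0.99341 | −0.236 | <0.003 |
| 55 | 0.57791 | 0.1123 | 0.99340 | +0.157 | <0.007 |

The two sizes differ by 0.1003 in $\ln l_c$, so the mean sensitivity between them exceeds 3.8. Somewhere in this interval $\mathcal F>14$, more than five times the echo limit.

Finally, the growth of Eq. (5) with $B$ is optimal. Take a Lorentzian probe with no static offset, such as a single pore centered on resonance, and drive it continuously at Rabi frequency $\omega_1$. Diffusion both damps and shifts the nutation, effects known from gas-cell experiments [12]. For weak gradients, $B>1$ and $\omega_1\tau_c=\sqrt{B-1}$, we find

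$$\mathcal S^2\to(B+3)/e .\tag{14}$$

This passes the echo limit on $\mathcal F$ at $B\approx4.04$. At large $B$ it lies within a factor $2e$ of the bound on $\mathcal F$ in Eq. (5).

***Discussion.—*** The constant $\varepsilon_0$ is a limit on attenuation measurements. Under general control it is replaced by Eq. (13), whose scaling is reached by repeating the SDR cycle with one flip angle changed.

The gain is per preparation of the spins. This is the figure of merit of Refs. [5,6], and the relevant one when repolarization is slow or impossible. If resets were free, the bound $\mathcal F\le8B$ in Eq. (5) shows that weakly attenuated, motionally narrowed echoes would be optimal per unit time. This agrees with results for Markovian noise [13].

The results are theoretical and their requirements are demanding. For water with $\tau_c=4$ ms, the tabulated example needs about 30 T/m, $y=80\ \mu$s and $T\approx2$ s. Relaxation with $T_1=T_2$ multiplies the signal by $e^{-T/T_2}$. The accumulated over-rotation must be calibrated to well below a radian. As in any interferometer, a rough prior estimate must identify the fringe, and a broad size distribution will wash it out. Long-lived spins in uniform compartments are thus the natural application.

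Two questions remain open. One is the sharp constant in Eq. (13). The other is the best exponent of $B$ for position-independent sequences, which Eqs. (5) and (12) place between $1/6$ and $1/2$.

## Supplementary material

### Bounds for arbitrary control

Brackets around a function of position denote its equilibrium average, and $\|f\|^2=\langle|f|^2\rangle$. The diffusion generator $\mathcal L$ is self-adjoint, with $\langle f\mathcal Lg\rangle=-D_0\langle\nabla f\cdot\nabla g\rangle$ and spectral gap $1/\tau_1$. Write $J_j=\mathbf e_j\times$, and let $\mathbf b$ be the field in Eq. (1).

The Bloch–Torrey equation and its adjoint are

$$\partial_t\mathbf v=\mathcal L\mathbf v+\mathbf b\times\mathbf v,\qquad-\partial_t\mathbf u=\mathcal L\mathbf u-\mathbf b\times\mathbf u .\tag{S.1}$$

Here $\mathbf v(0)$ is the initial direction and $\mathbf u(T)$ is the readout direction. Then $M=\langle\mathbf u\cdot\mathbf v\rangle$ at every time. Both fields are conditional averages of rotated unit vectors, so $|\mathbf u|,|\mathbf v|\le1$ pointwise.

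Rotations conserve the norm, and hence

$$E_v\equiv D_0\!\int_0^T\!\|\nabla\mathbf v\|^2dt=\frac{1-\|\mathbf v(T)\|^2}{2}\le\frac{1-M^2}{2}.\tag{S.2}$$

The same bound holds for $E_u$, with $\mathbf u(0)$ in place of $\mathbf v(T)$.

Let $\chi$ solve $-\mathcal L\chi=\xi$. Then $K=\langle\xi\chi\rangle=D_0\|\nabla\chi\|^2$, so for any scalar $f$

$$|\langle\xi f\rangle|=D_0|\langle\nabla\chi\cdot\nabla f\rangle|\le\sqrt{KD_0}\,\|\nabla f\| .\tag{S.3}$$

In coordinates scaled by $l_c$, the equilibrium measure is fixed, $\mathcal L\propto l_c^{-2}$ and $\xi\propto l_c$. Duhamel's formula gives

$$\frac{\partial M}{\partial\ln l_c}=\int_0^T\Big[2D_0\langle\nabla\mathbf u:\nabla\mathbf v\rangle+\gamma G\,\langle\xi\,\mathbf u\cdot J_3\mathbf v\rangle\Big]dt .$$

Apply Eq. (S.3) with $|\nabla(\mathbf u\cdot J_3\mathbf v)|\le|\nabla\mathbf u|+|\nabla\mathbf v|$, and then the Cauchy–Schwarz inequality in time:

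$$\mathcal S\le2\sqrt{E_uE_v}+\sqrt B\,\big(\sqrt{E_u}+\sqrt{E_v}\big).\tag{S.4}$$

We next show that $E_u,E_v\le B$. Let $\mathbf m^0(t)$ solve Eq. (1) with $\xi=0$, and set $c(t)=\langle\mathbf m^0\cdot\mathbf v\rangle$. Then $c(0)=1$ and $\dot c=\gamma G\langle\xi\,\mathbf m^0\cdot J_3\mathbf v\rangle$. Equation (S.3) gives $1-c(T)\le\sqrt{BE_v}$. Therefore

$$2E_v\le1-c(T)^2\le2[1-c(T)]\le2\sqrt{BE_v},$$

so $E_v\le B$. Reversing time gives $E_u\le B$.

Equation (S.4) now yields $\mathcal S\le4B$. Using Eq. (S.2) as well, its first term is at most $\sqrt{1-M^2}\min\{1,\sqrt{2B}\}$, and its second at most $\sqrt{2B(1-M^2)}$. This proves Eq. (5).

Equation (6) follows from a classical simulation argument [14]. Given the path $\xi(t)$, the law of the measurement outcome does not depend on $l_c$. Thus $\mathcal F$ cannot exceed the Fisher information of the path.

In the Lorentzian model $d\xi=-\xi\,dt/\tau_c+\sqrt{2D_0}\,dW$. By Girsanov's formula, the derivative of the log-likelihood with respect to $\ln l_c$ is

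$$\frac{\xi(0)^2}{\sigma^2}-1+\frac{2}{\tau_c\sqrt{2D_0}}\int_0^T\xi\,dW .$$

The initial term and the integral are uncorrelated, with variances $2$ and $2T/\tau_c$. This proves Eq. (6). By convexity, all these bounds survive averaging over pore positions.

### Signal of the over-rotated train

We work in the frame of Eq. (8), where the $\pi$ pulses become sign changes of the gradient.

*Removing the CPMG phase.* During a CPMG portion, let $q(t)$ be the integral of the signed $\gamma G$ from the start of that portion. Set $q=0$ elsewhere. It is a triangular wave of amplitude $|\gamma G|x/2$ that vanishes at the ends of each portion, so

$$\int_0^Tq^2dt=\gamma^2G^2x^2nw/12 .$$

Let $\mathbf v$ be the true forward solution. Let $\mathbf u$ be the backward solution for the train with $\psi=0$, whose signal we call $M'$. The overlap $I(t)=\langle\mathbf u\cdot e^{-q\xi J_3}\mathbf v\rangle$ runs from $M'$ to $M$, and is constant in the Hahn portions. In the CPMG portions the precession terms cancel, leaving

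$$\dot I=-D_0q\Big[\langle\partial_\xi\mathbf u\cdot e^{-q\xi J_3}J_3\mathbf v\rangle+\langle e^{q\xi J_3}J_3\mathbf u\cdot\partial_\xi\mathbf v\rangle\Big].$$

Thus $|\dot I|\le D_0|q|(\|\nabla\mathbf u\|+\|\nabla\mathbf v\|)$. Since $E_u,E_v\le1/2$,

$$|M-M'|\le\Big(2D_0\!\int_0^T\! q^2dt\Big)^{1/2}=|\gamma G|\,x\sqrt{nwD_0/6}.\tag{S.5}$$

*Removing the memory between cycles.* Let $\mathcal K$ be the propagator of a Hahn portion, which is a contraction, and let $\mathcal W=e^{w\mathcal L}$. Let $P$ be the spatial average and $Q=1-P$. Then $\mathcal W$ commutes with $P$, fixes constants, and satisfies $\|\mathcal WQ\|\le e^{-w/\tau_1}$. The $3\times3$ matrix $A=P\mathcal KP$ is the mean of $R_3(\phi_2)R_1(\alpha)R_3(-\phi_1)$.

Define $\mathbf v_j=(\mathcal W\mathcal K)^j\mathbf e_3$ and $\mathbf u_j=(A^{\mathsf T})^{n-j}\mathbf e_3$. Then $M'=\langle\mathbf e_3\cdot\mathbf v_n\rangle$. Telescoping $\langle\mathbf u_j\cdot\mathbf v_j\rangle$ gives

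$$M'-(A^n)_{33}=\sum_{j=0}^{n-1}\langle Q\mathcal K^*\mathbf u_{j+1}\cdot Q\mathbf v_j\rangle .\tag{S.6}$$

Contractivity and Pythagoras' theorem give

$$\|Q\mathcal K^*\mathbf u_{j+1}\|^2\le|\mathbf u_{j+1}|^2-|\mathbf u_j|^2,$$

$$(e^{2w/\tau_1}-1)\|Q\mathbf v_{j+1}\|^2\le\|\mathbf v_j\|^2-\|\mathbf v_{j+1}\|^2 .$$

Each right side sums to at most 1, and $Q\mathbf v_0=0$. Applying Cauchy–Schwarz to Eq. (S.6) yields

$$|M'-(A^n)_{33}|\le(e^{2w/\tau_1}-1)^{-1/2}.\tag{S.7}$$

*The mean rotation.* The entries coupling $\mathbf e_1$ to $\mathbf e_2,\mathbf e_3$ are odd in $(\phi_1,\phi_2)$, so their means vanish by central symmetry. Also $A_{22}=\langle\sin\phi_1\sin\phi_2+\cos\alpha\cos\phi_1\cos\phi_2\rangle=a$. The $(\mathbf e_2,\mathbf e_3)$ block is therefore

$$\begin{pmatrix}a&-c_1\sin\alpha\\c_1\sin\alpha&\cos\alpha\end{pmatrix}=(\cos\alpha-d)\,\mathbb 1+Y,\tag{S.8}$$

with $Y^2=-\nu^2\mathbb 1$ and $Y_{33}=d$. Its $n$th power is $\Lambda^n[\cos n\vartheta\,\mathbb 1+\sin n\vartheta\;Y/\nu]$, so $(A^n)_{33}=M_n$. With Eqs. (S.5) and (S.7), this proves Eqs. (10) and (11).

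In the Lorentzian model the coefficients are the known free and Hahn decays [1]. With $g=\gamma G\sigma\tau_c$ and $z=y/2\tau_c$,

$$\begin{aligned}-\ln c_1&=g^2(z-1+e^{-z}),\\-\ln c_2&=g^2(2z-1+e^{-2z}),\\-\ln c_H&=g^2(2z-3+4e^{-z}-e^{-2z}).\end{aligned}\tag{S.9}$$

### Sensitivity of the train

Fix a target size $l_0$. In each regime below we find a parameter $Z\to\infty$ such that, for $l_c=l_0e^{s/Z}$ and bounded $s$,

$$M_n=A_0\cos(\Phi_0-s)+o(1).$$

Changing $\alpha$ by $O(1/n)$ sets $\Phi_0=\pi/2$ modulo $2\pi$, without affecting the other leading terms. We take $x$ small enough that Eq. (S.5) is $o(1)$. Comparing $s=\pm s_0$ and applying the mean value theorem to the true signal gives a size at which

$$\mathcal S\ge Z\,\frac{A_0\sin s_0-\Delta-o(1)}{s_0}.\tag{S.10}$$

The signal is invariant when lengths are multiplied by $\lambda$, times by $\lambda^2$ and $G$ by $\lambda^{-3}$. A rescaling with $\lambda=1+O(1/Z)$ therefore moves this size to $l_0$. The resulting changes in $T$ and $G$ are absorbed by rounding the constants down.

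*Fixed gradient.* Let $y\to0$, and define

$$V=(\gamma G\sigma y/2)^2,\qquad h=\gamma^2G^2D_0y^3/12=Vy/3\tau_c .$$

Since $|\nabla\xi|=1$, the spectral theorem gives $\langle\xi(0)\xi(t)\rangle=\sigma^2-D_0|t|+o(t)$. The fourth moments of the phases are $O(y^4)$. Expanding the cosines,

$$1-c_1=V/2+O(y^3),\qquad1-c_2=2V+O(y^3),\qquad1-c_H=h+o(y^3).$$

Choose $n=\lfloor1/h\rfloor$, and $\alpha^2=2h/V$ at $l_0$. For $l_c/l_0\to1$,

$$2d=(1-c_H)\cos^2\tfrac\alpha2-(1-c_2)\sin^2\tfrac\alpha2=o(y^3).$$

Equation (9) then gives

$$\ln\Lambda+i\vartheta=i\alpha-e^{-i\alpha}\big[d+i(1-c_1)\sin\alpha\big]+O(y^5).$$

Hence $\ln\Lambda=-h+o(y^3)$ and $\vartheta=\alpha(1-V/2)+O(y^{7/2})$. Since $n=O(y^{-3})$ and $d/\nu\to0$,

$$M_n=e^{-1}\cos[n\alpha(1-V/2)]+o(1).\tag{S.11}$$

Because $V\propto l_c^2$, we have $Z=n\alpha V\simeq\sqrt{6\tau_c/y}$. With $w=6\tau_1$ and $T\simeq w/h$, this becomes $Z^6\simeq3\gamma^2G^2D_0\tau_c^3T/\tau_1$. Taking $A_0=e^{-1}$, $\Delta<0.0025$ and $s_0=1/4$ in Eq. (S.10) gives $\mathcal S\ge0.353Z$. This proves Eq. (12).

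*Optimized gradient.* In the Lorentzian model, let $n\to\infty$ with $y=\tau_c/n^2$. Choose $G$ so that $V=3/2$ at $l_0$. By Eq. (S.9), up to errors $O(n^{-2})$,

$$c_1=e^{-V/2},\qquad c_2=e^{-2V},\qquad c_H=1 .$$

Put $k=(3+c_2)/4-c_1^2$, and choose $\alpha^2=1/(nk)$ at $l_0$. Then $d=O(1/n)$, and

$$\Lambda^2=a\cos\alpha+c_1^2\sin^2\alpha=1-k\alpha^2+O(n^{-2}),\qquad\vartheta=c_1\alpha+O(n^{-3/2}).$$

It follows that

$$M_n=e^{-1/2}\cos\big(n\alpha e^{-V/2}\big)+o(1).\tag{S.12}$$

Here $k\to0.5393\ldots$, so $Z=Ve^{-V/2}\sqrt{n/k}>0.9647\sqrt n$. Take $w=3\tau_c$, which gives $\Delta<0.05$ and $n\simeq T/3\tau_c$. With $A_0=e^{-1/2}$ and $s_0=0.6$, Eq. (S.10) gives $\mathcal S\ge0.470\sqrt n$. Hence $\mathcal S\ge0.271\sqrt{T/\tau_c}$ for large $T$. Together with $\varepsilon\le1/\mathcal S$ and Eq. (6), this proves Eq. (13).

### Probe without a static offset

In the Lorentzian model take $\boldsymbol\Omega=\omega_1\mathbf e_1$ and $\mathbf m(0)=\mathbf e_2$. Set $\varpi=\omega_1\tau_c>0$. In units of $1/\tau_c$ the generator is

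$$\tau_c\mathcal L+\varpi J_1+g\,(\xi/\sigma)J_3 .$$

At $g=0$ it has the simple isolated eigenvalue $i\varpi$, with eigenvector $(\mathbf e_2-i\mathbf e_3)/\sqrt2$. The perturbation is relatively bounded. It couples this vector only to $(\xi/\sigma)\mathbf e_1$, whose eigenvalue is $-1$. Analytic perturbation theory [15] gives the perturbed eigenvalue

$$i\varpi-\frac{g^2}{2(1+i\varpi)}+O(g^3),$$

and the eigenvector changes by $O(g)$.

The initial state is thus within $O(g)$ of a combination of the perturbed eigenvector and its conjugate. The evolution is a contraction, so this error never grows. As $g\to0$ at fixed $B=g^2T/\tau_c$,

$$e^{-i\omega_1T}\langle m_2+im_3\rangle\to\exp\Big[-\frac{B}{2(1+i\varpi)}\Big].\tag{S.13}$$

The factor $e^{-i\omega_1T}$ does not depend on the size, while $B\propto l_c^4$ and $\varpi\propto l_c^2$. The derivative of the limit with respect to $\ln l_c$ therefore has modulus

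$$\frac{B\sqrt{4+\varpi^2}}{1+\varpi^2}\exp\Big[-\frac{B}{2(1+\varpi^2)}\Big].$$

At $1+\varpi^2=B$ this equals $\sqrt{(B+3)/e}$. Choose the readout along this derivative. Equation (S.13) holds at every size, so the mean value theorem on shrinking intervals, followed by the rescaling above, gives true sensitivities that approach this value. This proves Eq. (14).
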